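\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Uu}{U}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmI}{Theorem}
\renewcommand{\thethmI}{\Alph{thmI}}
\newtheorem{corI}[thmI]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
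\title{Descent and half-integrality of equivariant line bundles from a single fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hayashi's theorem on Galois descent of equivariant line bundles on partial flag schemes. The proof follows one vector in one fiber. It needs no Noetherian hypothesis and works for homogeneous schemes in general. We also replace the case-by-case proof of his classification over $\bZ[1/2]$ by one computation in a cocharacter lattice, valid for every reductive group scheme with a maximal torus split by $\bZ[1/2,\sqrt{-1}]$.
\end{abstract}

\section{Introduction}

A complex representation of a real group may or may not have a real form, and the same is true of an equivariant line bundle on a flag variety. Hayashi \cite{H} found a descent criterion for such bundles over Noetherian rings. He used it to classify the equivariant line bundles on partial flag schemes of classical groups over $\bZ[1/2]$. Our purpose is to prove both results more simply and under weaker hypotheses.

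\subsection{Representations and line bundles}

Cartan \cite{Ca} attached a sign to a self-conjugate irreducible representation of a real Lie algebra, which decides whether it has a real form. For reductive groups over fields of characteristic zero, Borel and Tits replaced the sign by a class in the second Galois cohomology (\cite{BT} Section 12). Merkurjev and Tignol showed over fields that line bundles on partial flag varieties descend when the corresponding obstruction vanishes (\cite{MT} Proposition 2.4).

Hayashi gave an explicit cocycle for the obstruction, proved the converse, and passed to rings (\cite{H} Section 2.2). He writes down isomorphisms between a bundle and its Galois twists and composes them. Two further computations show that the result is a cocycle and that its class is independent of choices. To show that all other isomorphisms are scalar multiples of these, he applies cohomology and base change to the flag scheme, and this is where the Noetherian hypothesis enters. His later paper \cite{H2} develops a categorical theory of such obstructions over fields. It also points out that the explicit cocycle requires attention to continuity when the Galois group is infinite.

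\subsection{Forms of homogeneous spaces}

The Galois action on a homogeneous space can be studied through its effect on a base point. This idea goes back at least to Springer \cite{Sp}, and semilinear equivariant automorphisms are used systematically by Borovoi and Gagliardi \cite{BG}. The statement closest to our method is Lemma 2.4 of Moser-Jauslin and Terpereau \cite{MJT}: a complex homogeneous space $G/Q$ has an equivariant real structure if and only if $\bar Q=gQg^{-1}$ and $\bar gg\in Q$ for some $g$. See \cite{MJT2} for perfect fields.

The complement of the zero section of an equivariant line bundle on $G/P$ is homogeneous under $G\times\bG_m$. The same idea therefore applies to it, with a basis of one fiber as the base point. We carry this out directly over rings.

\subsection{Main Results}

Let $k\to k'$ be a Galois extension of commutative rings with finite group $\Gamma$, or an infinite Galois extension of fields with group $\Gamma$. Let $G$ be a reductive group scheme over $k$, and $P'$ a parabolic subgroup of $G'=G\otimes_kk'$. Suppose that we have $w_\sigma\in G(k')$ with ${}^\sigma P'=w_\sigma P'w_\sigma^{-1}$ for $\sigma\in\Gamma$. If $\Gamma$ is infinite, we choose $\sigma\mapsto w_\sigma$ locally constant and use continuous cohomology. Then $G'/P'$ is the base change of a partial flag scheme $X$ over $k$. For a character $\lambda$ of $P'$, put
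\[\cL_\lambda=G'\times^{P'}\lambda,\qquad
\beta_\lambda(\sigma,\tau)=\lambda\bigl(w_{\sigma\tau}^{-1}\sigma(w_\tau)w_\sigma\bigr).\]

\begin{thmI}[Theorem \ref{thm:descent}, Example \ref{ex:flag}]\label{thmA}
\begin{enumerate}
\item[(1)] The equivariant line bundle $\cL_\lambda$ has a descent datum if and only if
\begin{enumerate}
\item[(i)] ${}^\sigma\lambda=w_\sigma\lambda$ for all $\sigma\in\Gamma$, and
\item[(ii)] the class of $\beta_\lambda$ in $H^2(\Gamma,(k')^\times)$ is trivial.
\end{enumerate}
Under (i), $\beta_\lambda$ is a cocycle whose class does not depend on the $w_\sigma$.
\item[(2)] If descent data on $\cL_\lambda$ exist, then $H^1(\Gamma,(k')^\times)$ acts simply transitively on their isomorphism classes.
\item[(3)] If $k'$ is a PID, then every equivariant line bundle on $X$ descends from $\cL_\lambda$ for a unique $\lambda$.
\end{enumerate}
\end{thmI}

This is Theorem B of \cite{H}, with the Noetherian hypothesis removed. The proof rests on the fact that an equivariant map is determined by the image of one vector. This lists all the semilinear automorphisms of $\cL_\lambda$ at once. Their multiplication law is a one-line calculation, the counterpart of Hayashi's composition of isomorphisms, and (1) and (2) are read off from it. No cohomology of sheaves is used, nor is it used that $G$ is reductive or that $X$ is proper.

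Now put $k=\bZ[1/2]$ and $k'=\bZ[1/2,\sqrt{-1}]$, and write a bar for the nontrivial element of $\Gamma$.

\begin{thmI}[Proposition \ref{prop:w}, Theorem \ref{thm:half}]\label{thmB}
Let $G$ be a reductive group scheme over $k$ with a maximal torus $H$ such that $H'=H\otimes_kk'$ is split. Let $\Pi$ be any simple system of $(G',H')$.
\begin{enumerate}
\item[(1)] Some $w\in G(k')$ normalizes $H'$ and satisfies $\bar\Pi=w\Pi$ and $(\bar ww)^2=e$.
\item[(2)] For $I\subset\Pi$, restriction to $H'$ identifies the characters of the standard parabolic subgroup $P'_I$ with the characters of $H'$ orthogonal to $\alpha^\vee$ for all $\alpha\in I$.
\item[(3)] Suppose that $\bar I=wI$, and let $\lambda$ be a character of $P'_I$. Then $\cL_\lambda$ has a descent datum if and only if $\bar\lambda=w\lambda$ and $\lambda(\bar ww)=1$. The datum is unique up to isomorphism.
\end{enumerate}
\end{thmI}

\begin{corI}[Corollary \ref{cor:class}]\label{corC}
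The partial flag schemes $X_I$ of $G$ over $\bZ[1/2]$ are indexed by the subsets $I\subset\Pi$ with $\bar I=wI$. The group of isomorphism classes of equivariant line bundles on $X_I$ is
\[\Pic^G(X_I)\cong\{\lambda\in X^*(H'):\ \langle\alpha^\vee,\lambda\rangle=0\ (\alpha\in I),\ \bar\lambda=w\lambda,\ \lambda(\bar ww)=1\}.\]
Base change to $\bR$ is a bijection on these isomorphism classes.
\end{corI}

For the standard forms of the classical groups, Theorem \ref{thmB} and the first two assertions of Corollary \ref{corC} are Theorem F and Corollary G of \cite{H}. There a matrix $w$ is exhibited for each family of groups. Here $w$ comes from one formula, which needs neither the classification of the groups nor a Cartan involution. No result of \cite{H} is used in our proofs.

\subsection{Organization of this paper}

Section 2 contains the proof of Theorem \ref{thmA}. Definitions are collected in Section 2.1, and the whole argument is in Section 2.2. In Section 3 we prove Theorem \ref{thmB} and Corollary \ref{corC}, and evaluate the sign $\lambda(\bar ww)$ for the classical groups.

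\subsection{Notation}

A finite Galois extension of rings is a finite faithfully flat map $k\to k'$ with an action of a finite group $\Gamma$ over $k$ such that $a\otimes b\mapsto(a\sigma(b))_\sigma$ is an isomorphism $k'\otimes_kk'\cong\prod_\Gamma k'$. For an object over $k$, a prime denotes its base change to $k'$. For an object over $k'$, ${}^\sigma(-)$ denotes its base change along $\sigma$. The unit of a group is $e$.

We write $X^*$ and $X_*$ for the groups of characters and cocharacters, and use additive notation in them. If $\lambda$ is a character of $Q\subset G'$ and $g\in G(k')$, then $g\lambda$ is the character $q\mapsto\lambda(g^{-1}qg)$ of $gQg^{-1}$. Cocharacters are conjugated likewise. We identify line bundles with their total spaces.

When $\Gamma$ is infinite, all cochains are locally constant. The coboundary of $c\colon\Gamma\to(k')^\times$ is $(\delta c)(\sigma,\tau)=c_\sigma\sigma(c_\tau)c_{\sigma\tau}^{-1}$.

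\section{Descent theory for homogeneous schemes}

This section is devoted to Theorem \ref{thmA}, which we prove for any homogeneous scheme whose base point is conjugate to its Galois twists.

\subsection{Homogeneous schemes and descent data}

Let $G$ be a group scheme acting on a scheme $X$, both of finite presentation over $k$. Let $x\in X(k')$ have stabilizer $P'\subset G'$. We assume the following.
\begin{enumerate}
\item[(H1)] The orbit map $G'\to X'$ of $x$ is faithfully flat. Thus $X'=G'/P'$ as fppf sheaves.
\item[(H2)] We are given $w_\sigma\in G(k')$ with $\sigma(x)=w_\sigma x$ for each $\sigma\in\Gamma$.
\end{enumerate}
If $\Gamma$ is infinite, we take $\sigma\mapsto w_\sigma$ to be locally constant. This is possible because $\sigma\mapsto\sigma(x)$ is locally constant. Since
\[\sigma(w_\tau)w_\sigma x=\sigma(w_\tau x)=\sigma\tau(x)=w_{\sigma\tau}x,\]
the element $w_{\sigma\tau}^{-1}\sigma(w_\tau)w_\sigma$ lies in $P'(k')$. Hence the formula in the introduction defines a cochain $\beta_\lambda$ for every character $\lambda$ of $P'$.

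\begin{ex}\label{ex:flag}
Let $G$ be reductive. We recall from \cite{SGA3} XXVI, 1.2 and 3.2--3.6, that the scheme of parabolic subgroups of $G$ has a conjugation invariant morphism to a finite \'etale $k$-scheme $\type G$. The fibers over the points of $(\type G)(k)$ are the partial flag schemes. The fiber through a parabolic subgroup $P'$ of $G'$ is $G'/P'$.

Suppose that ${}^\sigma P'=w_\sigma P'w_\sigma^{-1}$ for all $\sigma$. Then the type of $P'$ is $\Gamma$-invariant, so it is a $k$-point. Let $X$ be the fiber over it, and let $x\in X(k')$ be the point $P'$. Then (H1) and (H2) hold. This is the setting of Theorem \ref{thmA}.
\end{ex}

\begin{defn}
Let $\cN$ be a $G'$-equivariant line bundle on $X'$. A \emph{lift} of $\sigma\in\Gamma$ to $\cN$ is an isomorphism $s\colon{}^\sigma\cN\to\cN$ of equivariant line bundles on $X'$. The product of a lift $s$ of $\sigma$ and a lift $s'$ of $\tau$ is the lift $ss'=s\circ{}^\sigma s'$ of $\sigma\tau$. A \emph{descent datum} is a family of lifts $(s_\sigma)$ with $s_\sigma s_\tau=s_{\sigma\tau}$. Two data are isomorphic if they are conjugate under an automorphism of $\cN$.

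If $\Gamma$ is infinite, we also require the datum to be \emph{continuous}: on some open subgroup $\Gal(k'/k_1)$, it consists of the canonical lifts attached to a model of $\cN$ over $k_1$.
\end{defn}

By ordinary Galois descent (\cite{SGA1} VIII, 1), equivariant line bundles on $X$ are equivalent to equivariant line bundles on $X'$ with a descent datum.

A lift $s$ of $\sigma$ acts on $\cN(k')$ by $u\mapsto s({}^\sigma u)$, which we abbreviate to $s(u)$. Products of lifts act by composition. The action covers that of $\sigma$ on $X(k')$, and
\begin{equation}\label{eq:semi}
s(agu)=\sigma(a)\sigma(g)s(u)\qquad(a\in k',\ g\in G(k')).
\end{equation}

\subsection{Galois descent of associated bundles}

The following lemma is the rank one case of the classical description of homogeneous bundles by their fibers.

\begin{lem}\label{lem:rigid}
Let $y\in G(k')x$. For $j=1,2$, let $\cN_j$ be an equivariant line bundle on $X'$, let $v_j$ be a basis of its fiber at $y$, and let $\chi_j$ be the character by which the stabilizer of $y$ acts on $v_j$. An isomorphism $\cN_1\to\cN_2$ of equivariant line bundles with $v_1\mapsto v_2$ exists if and only if $\chi_1=\chi_2$, and it is then unique.
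\end{lem}

\begin{proof}
The condition is clearly necessary. By (H1), the morphism
\[\bA^1\times G'\to\cN_j,\qquad(a,g)\mapsto agv_j\]
is an epimorphism of fppf sheaves, which gives uniqueness. It identifies $(a_1,g_1)$ with $(a_2,g_2)$ exactly when $p=g_1^{-1}g_2$ fixes $y$ and $a_1=a_2\chi_j(p)$. If $\chi_1=\chi_2$, then $\cN_1$ and $\cN_2$ are quotients of $\bA^1\times G'$ by the same relation, and $agv_1\mapsto agv_2$ is the required isomorphism.
\end{proof}

The fiber of $\cL_\lambda=G'\times^{P'}\lambda$ at $x$ has the basis $v=[e,1]$, on which $P'$ acts by $\lambda$. An automorphism of $\cL_\lambda$ multiplies $v$ by a unit of $k'$. By the lemma, it is multiplication by that unit.

\begin{prop}\label{prop:lifts}
An element $\sigma\in\Gamma$ lifts to $\cL_\lambda$ if and only if ${}^\sigma\lambda=w_\sigma\lambda$. In this case there is exactly one lift $[\sigma,c]$ with $v\mapsto cw_\sigma v$ for each $c\in(k')^\times$, and there are no others. If $\sigma$ and $\tau$ both lift, then
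\begin{equation}\label{eq:product}
[\sigma,c]\,[\tau,d]=[\sigma\tau,\ c\,\sigma(d)\,\beta_\lambda(\sigma,\tau)].
\end{equation}
\end{prop}

\begin{proof}
A lift of $\sigma$ sends $v$ to a basis of the fiber at $\sigma(x)=w_\sigma x$, that is, to $cw_\sigma v$ for a unique unit $c$. The stabilizer of this point acts on ${}^\sigma v\in{}^\sigma\cL_\lambda$ by ${}^\sigma\lambda$, and on $cw_\sigma v\in\cL_\lambda$ by $w_\sigma\lambda$. So Lemma \ref{lem:rigid} gives the first two assertions. By \eqref{eq:semi}, the product $[\sigma,c][\tau,d]$ sends $v$ to
\[[\sigma,c](dw_\tau v)=c\,\sigma(d)\,\sigma(w_\tau)w_\sigma v
=c\,\sigma(d)\,\beta_\lambda(\sigma,\tau)\,w_{\sigma\tau}v.\qedhere\]
\end{proof}

\begin{thm}\label{thm:descent}
The conclusions of Theorem \ref{thmA} hold under (H1) and (H2). More precisely, if ${}^\sigma\lambda=w_\sigma\lambda$ for all $\sigma$, then the descent data on $\cL_\lambda$ are the families $([\sigma,c_\sigma])$ for which $c$ is a cochain with
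\begin{equation}\label{eq:datum}
\delta c=\beta_\lambda^{-1}.
\end{equation}
\end{thm}

\begin{proof}
By Proposition \ref{prop:lifts}, there is no descent datum unless (i) holds. Assume (i). Associativity of \eqref{eq:product} is the cocycle identity for $\beta_\lambda$. Any other choice in (H2) is $w_\sigma p_\sigma$ with $p_\sigma\in P'(k')$. It gives the name $[\sigma,1]$ to the old $[\sigma,\lambda(p_\sigma)]$, so by \eqref{eq:product} it multiplies $\beta_\lambda$ by the coboundary of $\sigma\mapsto\lambda(p_\sigma)$.

A family of lifts has the form $s_\sigma=[\sigma,c_\sigma]$. By \eqref{eq:product}, it satisfies $s_\sigma s_\tau=s_{\sigma\tau}$ if and only if \eqref{eq:datum} holds.

If $\Gamma$ is infinite, we must also see that such a family is continuous exactly when $c$ is locally constant. Since $s_\sigma(v)=c_\sigma w_\sigma v$, the latter means that an open subgroup fixes $v$. This holds for a continuous datum, because $v$ is defined over a finite extension. Conversely, suppose that $\Gal(k'/k_1)$ fixes $v$, and enlarge $k_1$ so that $x$ and $\lambda$ are defined over it. The canonical lifts attached to the associated bundle over $k_1$ also fix $v$. They therefore agree with the $s_\sigma$ by Lemma \ref{lem:rigid}.

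Equation \eqref{eq:datum} is solvable if and only if (ii) holds, which proves (1). Its solutions then form a principal homogeneous set under the group of $1$-cocycles. The automorphisms of $\cL_\lambda$ are the units $a$ of $k'$, and conjugation by $a$ replaces $c_\sigma$ with $a\sigma(a)^{-1}c_\sigma$. This proves (2).

Finally, let $k'$ be a PID and let $\cN$ be an equivariant line bundle on $X$. The fiber of $\cN'$ at $x$ is free, and $P'$ acts on it by a character $\lambda$. By Lemma \ref{lem:rigid}, $\cN'\cong\cL_\lambda$ for this $\lambda$ and no other. This proves (3).
\end{proof}

\section{Classification}

We first recall the description of parabolic subgroups and their characters. We then normalize $w$ over $\bZ[1/2]$ and solve \eqref{eq:datum}.

\subsection{Parabolic types and characters}

Let $\Spec k'$ be connected. Let $G$ be reductive over $k$, with a maximal torus $H$ such that $(G',H')$ is split, and fix a simple system $\Pi$. Write $N$ for the normalizer of $H'$ in $G(k')$. We use three standard facts.
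\begin{enumerate}
\item[(S1)] The group $N/H(k')$ is the Weyl group of the root datum. In particular it acts simply transitively on the simple systems (\cite{Co} Corollary 5.1.11).
\item[(S2)] The types of the standard parabolic subgroups $P'_I$, for $I\subset\Pi$, are distinct and exhaust $(\type G)(k')$. Each $P'_I$ is the semidirect product of its unipotent radical, which is a product of root groups, and a split Levi subgroup with simple system $I$ (\cite{SGA3} XXVI, 1--3).
\item[(S3)] Restriction to a split maximal torus identifies the characters of a split reductive group with the characters of the torus orthogonal to the simple coroots (\cite{SGA3} XXII, 6.1--6.2; see also \cite{J} II.1.18).
\end{enumerate}
By (S1), we can choose $w_\sigma\in N$ with ${}^\sigma\Pi=w_\sigma\Pi$, depending only on ${}^\sigma\Pi$. The next statement is Theorem A and part of Section 2.3.2 of \cite{H}. We include the short deduction.

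\begin{prop}\label{prop:types}
\begin{enumerate}
\item[(1)] The type of $P'_I$ is defined over $k$ if and only if ${}^\sigma I=w_\sigma I$ for all $\sigma$, if and only if ${}^\sigma P'_I=w_\sigma P'_Iw_\sigma^{-1}$ for all $\sigma$. Every type over $k$ comes from a unique such $I$.
\item[(2)] If $k'$ is a domain, restriction to $H'$ identifies $X^*(P'_I)$ with the set of $\lambda\in X^*(H')$ such that $\langle\alpha^\vee,\lambda\rangle=0$ for all $\alpha\in I$.
\end{enumerate}
\end{prop}

\begin{proof}
We have ${}^\sigma P'_I=w_\sigma P'_Jw_\sigma^{-1}$ with $J=w_\sigma^{-1}({}^\sigma I)\subset\Pi$. Hence $\sigma$ acts on types by $I\mapsto J$. Part (1) follows from (S2) and $(\type G)(k)=(\type G)(k')^\Gamma$.

Over a domain, units of the polynomial ring are constant, so characters are trivial on root groups. Thus $P'_I$ and its Levi subgroup have the same characters, and (S3) gives (2).
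\end{proof}

\subsection{Half-integrality}

From now on $k=\bZ[1/2]$, $k'=k[i]$ with $i=\sqrt{-1}$, and $(G,H,\Pi)$ is as in Theorem \ref{thmB}. The ring $k'$ is a PID, so the root spaces are free and $(G',H')$ is split.

Put $\pi=1+i$. Then $\bar\pi=\pi i^{-1}$ and $\pi\bar\pi=2$. Since $\pi$ is the only Gaussian prime above $2$ up to units, $(k')^\times$ is the direct product of the infinite cyclic group $\langle\pi\rangle$ and the group $\langle i\rangle$ of order $4$. Put $Y=X_*(H')$. Every element of $H(k')=Y\otimes(k')^\times$ is then of the form $\eta(\pi)\zeta(i)$, where $\eta\in Y$ is unique and $\zeta\in Y$ is unique modulo $4Y$.

Choose $w_0\in N$ with $\bar\Pi=w_0\Pi$, and set $t=\bar w_0w_0$. We have $t\Pi=\overline{w_0\Pi}=\Pi$, so $t\in H(k')$ by (S1). For $h\in H(k')$, $\eta\in Y$ and $\lambda\in X^*(H')$, put
\[h^*=w_0^{-1}\bar hw_0,\qquad\eta^*=w_0^{-1}\bar\eta,\qquad\lambda^*=w_0^{-1}\bar\lambda.\]
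These maps are involutions because $t$ centralizes $H'$. They do not change if $w_0$ is multiplied by an element of $H(k')$, and they satisfy
\[\eta(a)^*=\eta^*(\bar a),\qquad\langle\eta^*,\lambda^*\rangle=\langle\eta,\lambda\rangle,\qquad t^*=w_0^{-1}(w_0\bar w_0)w_0=t.\]

The following proposition is an integral counterpart of the familiar fact that the second Galois cohomology of a real torus is represented by elements of order at most two (see \cite{MJT} Section 1.1).

\begin{prop}\label{prop:w}
There are $w\in w_0H(k')$ and $\nu\in Y$ with $\nu^*=\nu$ and $\bar ww=\nu(-1)$. In particular, $\bar\Pi=w\Pi$ and $(\bar ww)^2=e$.
\end{prop}

\begin{proof}
Write $t=\eta(\pi)\zeta(i)$. Then $t^*=\eta^*(\pi)\cdot(-\eta^*-\zeta^*)(i)$. Since $t^*=t$, we get $\eta^*=\eta$ and
\[\eta+\zeta+\zeta^*=4\nu\]
for some $\nu\in Y$. The left side is fixed by $*$, hence so is $\nu$.

Put $\xi=2\nu-\zeta^*$ and $h=\xi(\pi)$. Then $\xi+\xi^*=\eta$ and $-\xi^*=\zeta-2\nu$, so
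\[h^*h=\xi^*(\pi i^{-1})\,\xi(\pi)=\eta(\pi)\cdot(\zeta-2\nu)(i)=t\,\nu(-1).\]
For $w=w_0h^{-1}$ we obtain $\bar ww=t(h^*h)^{-1}=\nu(-1)$.
\end{proof}

Fix such $w$ and $\nu$.

\begin{thm}\label{thm:half}
Theorem \ref{thmB} holds.
\end{thm}

\begin{proof}
Parts (1) and (2) are Propositions \ref{prop:w} and \ref{prop:types} (2). For (3), apply Theorem \ref{thm:descent} with $w_e=e$, and with $w$ attached to the conjugation. Condition (i) is $\bar\lambda=w\lambda$. Equation \eqref{eq:datum} says that $c_e=1$ and that the remaining value $c$ satisfies
\begin{equation}\label{eq:norm}
c\bar c\,\lambda(\bar ww)=1.
\end{equation}
Here $\lambda(\bar ww)=\pm1$, and $c\bar c=2^m$ for $c=\pi^mi^n$. So there is a solution if and only if $\lambda(\bar ww)=1$. The solutions are then the elements $i^n=\pi^n/\bar\pi^n$, and these give isomorphic data.
\end{proof}

\begin{cor}\label{cor:class}
Corollary \ref{corC} holds.
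\end{cor}

\begin{proof}
The first assertion is Proposition \ref{prop:types} (1). By Proposition \ref{prop:types} (2), the equality $\bar\lambda=w\lambda$ can be tested on $H'$. The description of $\Pic^G(X_I)$ then follows from Theorem \ref{thmA} (3) and Theorem \ref{thmB}.

The same argument applies to $\bC/\bR$ with the same $w$. Indeed, \eqref{eq:norm} is solvable in $\bC$ exactly when $\lambda(\bar ww)=1$, and every complex number of absolute value one has the form $a/\bar a$. Thus the equivariant line bundles over $k$ and over $\bR$ are parametrized by the same characters, compatibly with base change.
\end{proof}

\subsection{Classical groups}

The standard forms of \cite{H} Sections 3.3 and 3.4 are the evident matrix groups over $\bZ[1/2]$. Their tori $H$ are products of copies of $\bG_m$, $\Res_{k'/k}\bG_m$ and the norm one torus. All of these split over $k'$, so Theorem \ref{thmB} and Corollary \ref{corC} apply to every standard form.

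The sign $\lambda(\bar ww)$ can also be found without writing down $w$. We use the usual principle that the sign of a representation is visible on a self-conjugate constituent of multiplicity one (compare \cite{Jz} Proposition 5.8).

\begin{lem}\label{lem:sign}
Let $V$ be a representation of $G'$, free of finite rank over $k'$. Let $J\colon V\to V$ be the antilinear map given by an isomorphism $\bar V\cong V$ of representations, and suppose that $J^2=\varepsilon\in\{\pm1\}$. Then $*$ permutes the weights of $V$, and $\mu(\bar ww)=\varepsilon$ for every weight $\mu=\mu^*$ of multiplicity one.
\end{lem}

\begin{proof}
The antilinear bijection $A=w^{-1}J$ maps each weight space $V_\mu$ onto $V_{\mu^*}$, and $A^2=\varepsilon(\bar ww)^{-1}$. If $\mu=\mu^*$ and $V_\mu$ has rank one, then $A^2$ acts on $V_\mu$ by a norm $c\bar c>0$. It also acts by $\varepsilon\mu(\bar ww)^{-1}\in\{\pm1\}$.
\end{proof}

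\begin{ex}
Let $G$ be a standard form, let $(e_j)$ be the usual basis of $X^*(H')$, and let $\lambda=\sum_j\lambda_je_j$ satisfy $\lambda^*=\lambda$. We claim that
\[\lambda(\bar ww)=\begin{cases}(-1)^{\sum_j\lambda_j}&\text{for }\Uu^*(2n),\ \Sp(p,q),\ \SO^*(2n),\\ 1&\text{for the other standard forms.}\end{cases}\]
This agrees with \cite{H} Section 4.

For every character $\mu$ we have $(\mu+\mu^*)(\bar ww)=(-1)^{2\langle\nu,\mu\rangle}=1$. Suppose that $*$ permutes the $e_j$ up to sign. Then $\lambda$ is an integral combination of fixed basis vectors and of vectors $e_j+e_j^*$, and the latter have even coordinate sum. It therefore suffices to evaluate the fixed basis vectors at $\bar ww$.

For $\GL_n$, $\SO(p,q)$ and $\Sp_n$, apply Lemma \ref{lem:sign} to the standard representation, with $J$ the coordinatewise conjugation and $\varepsilon=1$. For $\Uu^*(2n)$ and its subgroups $\Sp(p,q)$ and $\SO^*(2n)$, take the standard representation and $J(u_1,u_2)=(\bar u_2,-\bar u_1)$, so that $\varepsilon=-1$. In both cases the nonzero weights are the $e_j$ or the $\pm e_j$, each of multiplicity one. Hence $*$ permutes the $e_j$ up to sign, and each fixed $e_j$ takes the value $\varepsilon$.

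For $\Uu(p,q)$, conjugation acts by $-1$ and the Weyl group permutes the $e_j$, so each $e_j^*$ is some $-e_l$. For the Weil restrictions of $\GL_n$, $\SO(n)$ and $\Sp_n$, the involution $*$ is a signed permutation exchanging the two factors of $X^*(H')$. In these cases no $e_j$ is fixed, and the claim follows.
\end{ex}

\begin{thebibliography}{SGA3}

\bibitem[BT]{BT} A.~Borel and J.~Tits. Groupes r\'eductifs. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 27 (1965), 55--150.

\bibitem[BG]{BG} M.~Borovoi and G.~Gagliardi. Existence of equivariant models of spherical varieties and other $G$-varieties. arXiv:1810.08960.

\bibitem[Ca]{Ca} \'E.~Cartan. Les groupes projectifs continus r\'eels qui ne laissent invariante aucune multiplicit\'e plane. \emph{J. Math. Pures Appl.} (6) 10 (1914), 149--186.

\bibitem[Co]{Co} B.~Conrad. Reductive group schemes. In \emph{Autour des sch\'emas en groupes I}, Panor. Synth\`eses 42/43, Soc. Math. France, 2014.

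\bibitem[H]{H} T.~Hayashi. Half-integrality of line bundles on partial flag schemes of classical Lie groups. arXiv:2104.13304.

\bibitem[H2]{H2} T.~Hayashi. Rationality patterns. arXiv:2505.07151.

\bibitem[J]{J} J.~C.~Jantzen. \emph{Representations of algebraic groups}, second edition. Amer. Math. Soc., 2003.

\bibitem[Jz]{Jz} F.~Januszewski. Rational structures on automorphic representations. \emph{Math. Ann.} 370 (2018), 1805--1881.

\bibitem[MT]{MT} A.~S.~Merkurjev and J.-P.~Tignol. The multipliers of similitudes and the Brauer group of homogeneous varieties. \emph{J. Reine Angew. Math.} 461 (1995), 13--47.

\bibitem[MJT]{MJT} L.~Moser-Jauslin and R.~Terpereau. Real structures on horospherical varieties. With an appendix by M.~Borovoi. arXiv:1808.10793.

\bibitem[MJT2]{MJT2} L.~Moser-Jauslin and R.~Terpereau. Forms of almost homogeneous varieties over perfect fields. arXiv:2008.05197.

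\bibitem[SGA1]{SGA1} A.~Grothendieck. \emph{Rev\^etements \'etales et groupe fondamental}. Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck. \emph{Sch\'emas en groupes III}. Lecture Notes in Math. 153, Springer, 1970.

\bibitem[Sp]{Sp} T.~A.~Springer. Nonabelian $H^2$ in Galois cohomology. In \emph{Algebraic groups and discontinuous subgroups}, Proc. Sympos. Pure Math. 9, Amer. Math. Soc., 1966, 164--182.

\end{thebibliography}
\end{document}
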